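\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\x{\times}
\def\but{\setminus}
\def\eps{\varepsilon}
\def\phi{\varphi}
\DeclareMathOperator{\derlim}{lim^1}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Sequential resolutions and coronated polyhedra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Melikhov proved that a metrizable space has a countable polyhedral resolution precisely when removing some compact
subset turns it into a polyhedron. We give a short self-contained proof.
The resolution is written down in coordinates, with linear projections as bonding maps.
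For the converse, the complement of a compactum is embedded in a simplicial complex as a closed, locally conical subset.

One lemma of the proof also shows that every metrizable space with a sequential ANR resolution is a coronated ANR,
which answers a question of Melikhov. We add a short derivation of the Milnor-type exact sequence for
the Steenrod--Sitnikov homology of such spaces.
\end{abstract}

\maketitle

\section{Introduction}

It is classical that every compactum is the limit of an inverse sequence of compact polyhedra.
For non-compact spaces the part of inverse limits is played by resolutions \cite{MS}.
An inverse system $(R_k,p^i_k)$ of metrizable spaces, with compatible maps $p_k\colon X\to R_k$,
is a {\it resolution} of a metrizable space $X$ if
\begin{enumerate}
\item[(B1)] for each $k$, every neighborhood of $\overline{p_k(X)}$ contains some $p^i_k(R_i)$;%
\footnote{In \cite{M} the closure is omitted. The resolution that we construct satisfies this stronger condition,
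while our converse uses only the weaker one.}
\item[(B2)] for each open cover $C$ of $X$ there is a $k$ such that every point of $R_k$ has a neighborhood
whose preimage under $p_k$ lies in an element of $C$.
\end{enumerate}
In general an uncountable index set is needed. Melikhov \cite{M} determined when a countable one suffices.

\subsection{Coronated polyhedra}
A {\it polyhedron} is a simplicial complex of arbitrary size and dimension, with the metric topology.
A subdivision is {\it admissible} if it defines the same metric topology, and a map is {\it polyhedral} if it is
simplicial with respect to some admissible subdivisions.
A metrizable space is a {\it coronated polyhedron} if some compact subset of it has complement homeomorphic
to a polyhedron.

\begin{maintheorem}[Melikhov \cite{M}]\label{A}
For a metrizable space $X$, each of the following implies the others:
\begin{enumerate}
\item $X$ is a coronated polyhedron;
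\item $X$ has a countable resolution by polyhedra in which all bonding maps are polyhedral;
\item $X$ has a resolution $\dots\to R_2\to R_1$ by polyhedra in which each map $R_{k+1}\to R_k$ is polyhedral.
\end{enumerate}
\end{maintheorem}

A countable directed set has a cofinal non-decreasing sequence, and (B1), (B2) pass to it; so (2) implies (3).
That (3) implies (1) is Theorem \ref{detect}, and that (1) implies (2) is Theorem \ref{construct}.
The former needs only that the bonding maps be piecewise linear in a local sense.
Thus the result is the same for any notion of polyhedral map between that one and ours.

In \cite{M} the resolution is built using a mapping telescope, simplicial approximation and adjunctions of
polytopal complexes, and is verified through a theory of ``compactohedral'' sequences.
A second general construction there uses nerves.
The converse in \cite{M} relies on theorems about open subsets of polyhedra and about polyhedral atlases,
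quoted from the book \cite{M00}.
None of this is needed below.
Our $R_n$ is the image of $X$ under an explicit map, together with finitely many cubes,
and the converse rests on one lemma about subdivisions.
From PL topology we quote only standard facts about convex polytopes and compact polyhedra.

Several ideas are borrowed.
Lemma \ref{charts} shortens \cite[Lemma 3.2 and Theorem 3.3]{M}; the notion of chart and the use of (B1) in it
are Melikhov's.
He also uses triangulations that get finer towards the compactum and, in a finite-dimensional case
\cite[Theorem 4.11]{M}, thickens the compactum to a polyhedron.
Extending functions simplex by simplex goes back to Dugundji.
Lemma \ref{small} sharpens the Henderson--Sakai theorem on small subdivisions \cite{Sa}.
The weights in its proof are those of weighted Delaunay triangulations, which Lebedeva and Petrunin \cite{LP} used
in dual form to triangulate compact locally conical length spaces.
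Describing polyhedra and PL maps by local cones follows \cite{RS}.

\subsection{Coronated ANRs}
Replacing ``polyhedron'' by ``ANR'' gives the definition of a {\it coronated ANR}.
The next result is proved in \cite{M} when all the images $p^i_k(R_i)$ are ANRs, and is posed in general as
\cite[Problem 1.9]{M}.

\begin{maintheorem}\label{B}
Every metrizable space with a sequential ANR resolution is a coronated ANR.
\end{maintheorem}

\subsection{Steenrod--Sitnikov homology}
The motivation of \cite{M} was the following exact sequence, obtained there for coronated polyhedra.
Its proof in \S\ref{homology} is independent of Theorem \ref{A}.
We do not treat the axiomatic version given in \cite{M}.

\begin{maintheorem}\label{C}
For every ANR resolution $\dots\to P_2\to P_1$ of a metrizable space $X$ there is a natural exact sequence
of Steenrod--Sitnikov homology groups
\[0\to\derlim H_{q+1}(P_i)\to H_q(X)\to\lim H_q(P_i)\to 0.\]
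\end{maintheorem}

\section{Subdivisions}

A complex $T$ with vertex set $V$ is realized in $\ell_1(V)$ by barycentric coordinates.
We write $\Delta(V)$ for the complex of all finite subsets of $V$.
Subcomplexes are closed in $|T|$, and the $\ell_1$ and $\ell_2$ norms induce the same topology on $|T|$.
A map from $|T|$ to a normed space that is affine on simplexes and bounded on vertices is $\ell_1$-Lipschitz.
We use three facts from \cite[Chapter 2]{RS}:
\begin{itemize}
\item a complex of convex polytopes can be triangulated without new vertices (a total order on the vertices
does this also for infinite complexes);
\item any finitely many convex polytopes in a cube are subcomplexes of some triangulation of the cube;
\item a PL map between finite complexes is simplicial in suitable subdivisions.
\end{itemize}

\subsection{Small subdivisions}

\begin{lemma}[Mine--Sakai \cite{MiS}]\label{admissible}
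A subdivision $T'$ of $T$ is admissible if its vertex set is closed and discrete in $|T|$.
\end{lemma}

\begin{proof}
The identity $|T'|\to|T|$ is Lipschitz.
Conversely, let $y_n\to x$ in $|T|$, and let $\sigma\in T$ contain $x$.
The $\ell_1$-distance $d(y,\sigma)$ is twice the sum of the coordinates of $y$ at the vertices not in $\sigma$,
so it is affine in $y$.
It exceeds some $\delta>0$ at all vertices of $T'$ outside the compact set $\sigma$.
Hence the total weight $t_n$ of these vertices in $y_n$ satisfies $\delta t_n\le d(y_n,\sigma)\to0$.
Discarding them and renormalizing, we get points $y_n'\in\sigma$ within $2t_n$ of $y_n$ in both metrics.
The two topologies agree on $\sigma$, so $y_n'\to x$, and thus $y_n\to x$, in $|T'|$.
\end{proof}

\begin{lemma}\label{small}
Let a neighborhood $O_x$ be given for each $x\in|T|$.
Then $T$ has an admissible subdivision in which every simplex lies in $O_v$ for one of its own vertices $v$.
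\end{lemma}

\begin{proof}
Let $|\cdot|$ be the $\ell_2$ norm.
Choose $r_x>0$ so that $O_x$ contains the $2r_x$-ball about $x$ in $|T|$, and put $h(x)=|x|^2-r_x^2<1$.
Given $x$, choose $\eps\in(0,1)$ with $(1-\eps)h(x)+\eps<|x|^2$.
Every $y$ in some open neighborhood $U_x$ of $x$ then satisfies
\begin{equation}\label{near}
y=(1-\eps)x+\eps z\ \text{ for some }z\in|T|,\qquad (1-\eps)h(x)+\eps<|y|^2.
\end{equation}

There is a closed discrete set $D$ such that the $U_x$, $x\in D$, cover $|T|$.
(This is the well-known fact that metric spaces are D-spaces in the sense of \cite{DP}.
To prove it, let $U_x$ contain the $1/n(x)$-ball about $x$, and well-order $|T|$ so that $n(x)\in\N$ is non-decreasing.
Put $x$ in $D$ unless $x\in U_{x'}$ for an earlier $x'\in D$.
For $x\in D$, the set $U_x$ contains no later points of $D$, so the points of $D\cap U_x$ are at least $1/n(x)$ apart.)
Add the vertices of $T$ to $D$.

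Let $g(y)$ be the minimum of $\sum t_vh(v)$ over all convex combinations $y=\sum t_vv$ of points $v\in D$.
Expanding $z$ in \eqref{near} in the vertices of $T$, we see that $g(y)<|y|^2$ for all $y$.
Over a simplex $\sigma$ of $T$, the graph of $g$ is the lower boundary of the convex hull of the finite set
$\{(v,h(v))\mid v\in D\cap\sigma\}$.
Its faces project to a subdivision of $\sigma$ into convex polytopes, and these subdivisions agree on common faces.
Triangulate them without new vertices.
The result is admissible by Lemma \ref{admissible}.

For each of its edges $[u,v]$ we have $\frac12\big(h(u)+h(v)\big)=g(\frac{u+v}2)<|\frac{u+v}2|^2$, that is,
$|u-v|^2<2(r_u^2+r_v^2)$.
Hence each simplex lies in $O_v$, where $v$ is its vertex with the largest $r_v$.
\end{proof}

\begin{lemma}\label{cone}
Let $Y$ be closed in $|T|$.
Suppose that each $y\in Y$ has a neighborhood $O_y$ in $|T|$ such that every $z\in Y\cap O_y$, $z\ne y$,
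is an interior point of a segment that starts at $y$ and lies in $Y$.
Then $Y$ is a subcomplex of an admissible subdivision of $T$.
\end{lemma}

\begin{proof}
Put $O_y=|T|\but Y$ for $y\notin Y$, and apply Lemma \ref{small}.
Each new simplex of positive dimension is a cone $v*\tau\subset O_v$.
For $u\in\tau$ the set $Y\cap(v,u]$ is open and closed in $(v,u]$, so $(v,u]$ lies in $Y$ or misses $Y$.
By induction on dimension, each open simplex lies in $Y$ or misses $Y$.
As $Y$ is closed, it is a subcomplex.
\end{proof}

\subsection{Maps with finitely many vertex values}

\begin{lemma}\label{finite}
Let $Q$ be a finitely triangulated cube, and let $h\colon|A|\to Q$ be affine on the simplexes of $A$ and take
finitely many values on its vertices.
Then $h$ is simplicial with respect to a subdivision of $Q$ and a subdivision of $A$ with closed discrete vertex set.
\end{lemma}

\begin{proof}
Let $F$ be the set of these values.
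Then $h=bs$, where $s\colon A\to\Delta(F)$ is simplicial and $b\colon|\Delta(F)|\to Q$ is affine.
Choose subdivisions $\Delta'$ of $\Delta(F)$ and $Q'$ of $Q$ that make $b$ simplicial.
The polytopes $\sigma\cap s^{-1}(\tau)$, where $\sigma\in A$ and $\tau\in\Delta'$, subdivide $A$.
A nonempty open cell $\mathring\sigma\cap s^{-1}(\mathring\tau)$ has dimension $\dim\tau+\dim\sigma-\dim s(\sigma)$.
So it is a vertex only if $\tau$ is a vertex and $s|_\sigma$ is injective, and then its nonzero coordinates are those
of $\tau$.
Thus the coordinates of all new vertices belong to one finite set of numbers, so these vertices form a closed discrete set.
Triangulating without new vertices makes $s$ a simplicial map to $\Delta'$.
\end{proof}

\section{Coronated ANRs}

Let $\dots\to R_2\to R_1$ be a resolution of $X$ by metric spaces.
An open set $G\subset R_k$ is a {\it chart} if, for some $i\ge k$, the map $p_k$ restricts to a closed embedding
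$p_k^{-1}(G)\to G$ with image $G\cap p^i_k(R_i)$.
In this case the continuous map
\begin{equation}\label{retraction}
r=p_k^{-1}p^i_k\colon (p^i_k)^{-1}(G)\to p_k^{-1}(G)
\end{equation}
satisfies $rp_i=\operatorname{id}$ on $p_k^{-1}(G)$, and $p_lr=p^i_l$ for all $l\le k$.

A continuous map of metric spaces is a closed embedding if every sequence with convergent image is itself convergent.
Also, a sequence diverges if and only if the open sets containing no tail of it cover the space.%
\footnote{These remarks show that $X=\lim R_k$.
Indeed, by (B2) a sequence in $X$ converges if all its projections do, so $X\to\lim R_k$ is a closed embedding.
Its image is dense, since by (B1) the $k$th term of every thread lies in $\overline{p_k(X)}$.}

\begin{lemma}\label{charts}
There are countably many charts such that the union of their preimages in $X$ has compact complement.
\end{lemma}

\begin{proof}
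Call $y\in R_k$ {\it good} if every sequence in $X$ whose image tends to $y$ is convergent.
Let $G_k$ be the interior of the set of good points, so that $p_k^{-1}(G_k)\to G_k$ is a closed embedding.
Then the sets
\[G_{ki}=G_k\but\overline{p^i_k(R_i)\but p_k(X)},\qquad i\ge k,\]
are charts.
Suppose that the closed set $X\but\bigcup p_k^{-1}(G_{ki})$ contains a sequence $(x_n)$ without cluster points.
Apply (B2) to the cover by the open sets that contain $x_n$ for only finitely many $n$.
We get an $l$ such that $\big(p_k(x_n)\big)_n$ has no cluster point for $k=l$, and hence for all $k\ge l$.

We claim that there is a $k\ge l$ with $p_k(x_n)\in G_k$ for all $n\ge k$.
Otherwise, for each $k\ge l$ pick $n_k\ge k$ with $p_k(x_{n_k})\notin G_k$.
This point is a limit of points that are not good.
So there is a divergent sequence $\xi_k$ in $X$ such that $p_k(\xi_k)$ tends to some $y_k\in R_k$ and
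$p_l(\xi_k)$ lies in the $1/k$-ball about $p_l(x_{n_k})$.
These balls form a locally finite family, hence so do the $\xi_k$.
Therefore the open sets containing no tail of any $\xi_k$ cover $X$.
By (B2), some $y_k$ has a neighborhood whose preimage contains no tail of $\xi_k$, which is absurd.

Fix $k$ as in the claim.
For $n\ge k$ we have $p_k(x_n)\in G_k\but G_{kn}$, so there is a point $w_n\in G_k\cap p^n_k(R_n)\but p_k(X)$
within $1/n$ of $p_k(x_n)$.
The set $\{w_n\mid n\ge k\}$ is closed, since $(w_n)$ has no cluster point.
It misses $\overline{p_k(X)}$, since $p_k(X)\cap G_k$ is closed in $G_k$.
But it meets every $p^n_k(R_n)$, contrary to (B1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{retraction}, the preimage of a chart is homeomorphic to a retract of an open subset of an ANR, and so is an ANR.
By Hanner's theorem (see \cite{Hu}), a metrizable space covered by open ANRs is an ANR.
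Now apply Lemma \ref{charts}.
\end{proof}

\section{Coronated polyhedra}

\subsection{Detecting a coronated polyhedron}
Call a continuous map from $|T|$ to a normed space {\it conical} if each $x\in|T|$ has a neighborhood $O$ such that
the map is affine on every segment $[x,u]\subset O$.
Compositions of conical maps are conical.
A continuous map that is affine on the simplexes of an admissible subdivision is conical, because the simplexes
containing $x$ form a neighborhood of $x$.
In particular, polyhedral maps are conical.

\begin{theorem}\label{detect}
If a metrizable space $X$ has a resolution $\dots\to R_2\to R_1$ by polyhedra and conical maps, then $X$ is
a coronated polyhedron.
\end{theorem}

\begin{proof}
Let $N$ be the union of the preimages of the charts from Lemma \ref{charts}.
It suffices to embed $N$ in a simplicial complex so that Lemma \ref{cone} applies.

\smallskip\noindent{\it Coordinates.}
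Each chart is a countable union of open sets whose closures it contains.
So $N$ is a countable union of sets $U_j=p_{k_j}^{-1}(W_j)$, where $W_j$ is open in $R_{k_j}$ and $\overline{W_j}$
lies in one of the charts.
Since $N$ is paracompact and $p_{k_j}$ embeds $U_j$, we may shrink the $W_j$ so that $\{U_j\}$ is a locally finite
cover of $N$.
Choose a closed cover $\{A_j\}$ of $N$ with $A_j\subset U_j$.
Then $p_{k_j}$ embeds $A_j$ as a closed subset of $\overline{W_j}$, and hence of $R_{k_j}$.

Take a continuous function on $R_{k_j}$ equal to $0$ on $p_{k_j}(A_j)$ and to $1$ outside $W_j$.
By Lemma \ref{small} it varies by less than $\frac12$ on each simplex of some admissible subdivision.
Let $S_j$ be the set of vertices of this subdivision at which it is less than $\frac12$, and let
$\phi_j\colon R_{k_j}\to\ell_1(S_j)$ list the barycentric coordinates at these vertices.
Then $\phi_j$ is conical.
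The map $\Phi_j=\phi_jp_{k_j}$ vanishes outside $U_j$, and embeds $A_j$ as a closed subset of $|\Delta(S_j)|$.
With $S=\bigsqcup S_j$, we obtain continuous maps
\[\Phi=(\Phi_j)_j\colon N\to\ell_1(S),\qquad e=\Phi/\|\Phi\|\colon N\to|\Delta(S)|.\]

\smallskip\noindent{\it The map $e$ is a closed embedding.}
Since $\max_j\|\Phi_j(x)\|=1$, we recover $\Phi(x)$ continuously from $e(x)$ on dividing by the largest of the norms
of its $\ell_1(S_j)$-components.
If $x\in A_j$ and $e(x')=e(x)$, then $\Phi_j(x')=\Phi_j(x)$ has norm $1$.
So $p_{k_j}(x')=p_{k_j}(x)$, whence $x'=x$.
If $e(x_n)$ converges in $|\Delta(S)|$, then $\Phi(x_n)$ converges to a vector of finite support.
As $\|\Phi_j\|=1$ on $A_j$, some $A_j$ contains a subsequence of $(x_n)$.
This subsequence converges, because $\Phi_j|_{A_j}$ is a closed embedding in $|\Delta(S_j)|$.

\smallskip\noindent{\it The image is locally a cone.}
Fix $x\in N$, and let $J$ be the finite set of those $j$ for which $x\in\overline{U_j}$.
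The other $\Phi_j$ all vanish on one neighborhood of $x$.
Let $k=\max_{j\in J}k_j$.
Then $p_k(x)$ lies in one of the charts; take $i$ and $r$ as in \eqref{retraction}.
Near $w=p_i(x)$ the map $\Phi r$ coincides with the conical map $(\phi_jp^i_{k_j})_{j\in J}$.

If $x'\ne x$ is near $x$, then $u=p_i(x')$ is near $w$, so each coordinate of $u$ is at least half that of $w$.
Hence $[w,\,2u-w]$ is a short segment in $R_i$, and $\Phi r$ is affine on it.
Its image is a segment in $\Phi(N)$ that starts at $\Phi(x)$ and has midpoint $\Phi(x')$.
Central projection from $0$ takes this to a segment in $e(N)$ that starts at $e(x)$ and has $e(x')$ as an interior point.
Thus $e(N)$ satisfies the hypothesis of Lemma \ref{cone}.
\end{proof}

\subsection{Constructing a sequential resolution}

\begin{theorem}\label{construct}
Every coronated polyhedron $X$ has a resolution $\dots\to R_2\to R_1$ by polyhedra in which all the maps
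$p^m_n$ are polyhedral.
\end{theorem}

\begin{proof}
Let $X\but K=|L|$, where $K$ is compact.
We may assume $K\ne\emptyset$, since otherwise a constant sequence will do.
Fix a metric $d<1$ on $X$ and a dense sequence $a_1,a_2,\dots$ in $K$, and put $\rho(x)=d(x,K)$.
By Lemma \ref{small}, with $O_x$ the $\rho(x)/5$-ball, we may assume that any two points $x,y$ of a simplex of $L$
satisfy
\begin{equation}\label{mesh}
d(x,y)\le\tfrac12\rho(x),\qquad\text{and hence}\qquad\tfrac12\rho(x)\le\rho(y)\le\tfrac32\rho(x).
\end{equation}

\smallskip\noindent{\it The inverse sequence.}
Let $V_n$ be the set of vertices $v$ of $L$ with $\rho(v)\ge2^{-n}$.
Let $g_n\colon X\to\ell_1(V_n)$ list the barycentric coordinates at these vertices, with $g_n=0$ on $K$.
By \eqref{mesh}, $g_n$ vanishes near $K$, so it is continuous.

For $v\in V_m\but V_{m-1}$ let $f_i(v)$ be $d(v,a_i)+\rho(v)$ rounded up to a multiple of $2^{-m}$.
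Thus $0\le f_i(v)\le3$, and $f_i$ takes finitely many values on each $V_m$.
Extend $f_i$ affinely over the simplexes of $L$, and put $f_i=d(\cdot,a_i)$ on $K$.
Since $d(v,a_i)+\rho(v)\le f_i(v)\le d(v,a_i)+2\rho(v)$, it follows from \eqref{mesh} that
\begin{equation}\label{dist}
d(x,a_i)\le f_i(x)\le d(x,a_i)+4\rho(x)\qquad\text{for all }x\in X.
\end{equation}
In particular, $f_i$ is continuous also at the points of $K$. Put
\[p_n=(f_1,\dots,f_n,g_n)\colon X\to\R^n\x\ell_1(V_n),\qquad R_n=p_n(X)\cup B_n,\]
where $B_n\subset\R^n=\R^n\x0$ is the union of the closed cubes of the grid with step $2^{-n}$ that meet $p_n(K)$.
For $m\ge n$ the coordinate projection takes $p_m$ to $p_n$, and $B_m$ into $B_n$.
Let $p^m_n\colon R_m\to R_n$ be its restriction.

\smallskip\noindent{\it Condition} (B1).
We have $p^m_n(R_m)=p_n(X)\cup p^m_n(B_m)$.
In the sup norm, the second set lies within $2^{-m}$ of the compact set $p_n(K)$.
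So every neighborhood of $p_n(X)$ contains $p^m_n(R_m)$ for large $m$.

\smallskip\noindent{\it Condition} (B2).
Given an open cover $C$ of $X$, choose $\lambda>0$ so that every $\lambda$-ball centered in $K$ lies in an element of $C$.
Choose $n$ so that $2^{-n}<\lambda/40$ and the open $\lambda/2$-balls about $a_1,\dots,a_n$ cover $K$.
By \eqref{dist}, the preimage of each open set $\{y\in R_n\mid y_i<\lambda\}$, $i\le n$, lies in an element of $C$.
Also $\min_{i\le n}f_i<\lambda/2+5\rho$, so these sets cover $B_n$ and all points $p_n(x)$ with $\rho(x)\le\lambda/10$.

If $\rho(x)>\lambda/10$, then $x$ lies in the open star of a vertex $v$, and by \eqref{mesh} the set $V_n$ contains
$v$ and all its neighbors.
So $p_n$ embeds this open star, which is the full preimage of the open set $\{y\in R_n\mid y_v>0\}$.
Hence $p_n(x)$ also has a neighborhood whose preimage lies in an element of $C$.

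\smallskip\noindent{\it Each $R_n$ is a polyhedron.}
The set $p_n^{-1}(B_n)$ is a neighborhood of $K$.
So by \eqref{mesh} there is an $m\ge n$ such that $p_n$ sends every simplex with a vertex outside $V_m$ into $B_n$.
Every other simplex is a join $\sigma*\tau$, where $\sigma$ has its vertices in $V_n$ and $\tau$ has its vertices
in $V_m\but V_n$ (either may be empty).
Only finitely many convex polytopes $p_n(\tau)$ occur, and they lie in the cube $Q_n=[-1,3]^n$.
Triangulate $Q_n$ so that they and $B_n$ are subcomplexes.

Map the join $Q_n*\Delta(V_n)$ to $\R^n\x\ell_1(V_n)$ by
\[\textstyle tq+\sum t_vv\mapsto tq+\sum t_vp_n(v),\qquad q\in Q_n,\quad t+\sum t_v=1.\]
This is an embedding: from the image point we recover continuously first $(t_v)$, and then $t$ and $tq$.
It identifies $R_n$ with a subcomplex, namely the union of $B_n$ and the joins $p_n(\tau)*\sigma$.

\smallskip\noindent{\it Each $p^m_n$ is polyhedral.}
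Under these identifications, for any $m>n$, the map $p^m_n$ is a restriction of
\[h*\operatorname{id}\colon\big(Q_m*\Delta(V_m\but V_n)\big)*\Delta(V_n)\to Q_n*\Delta(V_n),\]
where $h$ is affine on simplexes and takes finitely many values on vertices.
Join the subdivisions given by Lemma \ref{finite} with $\Delta(V_n)$.
They make $h*\operatorname{id}$ simplicial, they are admissible by Lemma \ref{admissible}, and they restrict to
the subcomplexes $R_m$ and $R_n$.
\end{proof}

This completes the proof of Theorem \ref{A}.

\section{Homology}\label{homology}

For a closed pair, $H_q(Y,A)$ is the direct limit of the Steenrod homology groups $H_q(C,\,C\cap A)$ over all compact
$C\subset Y$.
It is exact and homotopy invariant.
We use two results on compact metrizable pairs \cite{Mi}: relative homeomorphisms induce isomorphisms, and
the $\derlim$ exact sequence holds for the limit of any inverse sequence of such pairs.

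\begin{proof}[Proof of Theorem \ref{C}]
By Theorem \ref{B} there is a compact $K\subset X$ such that $X\but K$ is an ANR, and we may assume $K\ne\emptyset$.
Embed $X$ as a closed subset of a normed space $M$.
Let $M_n$ be the closed $1/n$-neighborhood of $K$ in $M$, and put $X_n=X\cup M_n$.

\smallskip\noindent{\it The relative groups.}
By excision, the tower $E_q=\big(H_q(X_n,X)\big)_n$ is isomorphic to $\big(H_q(M_n,\,M_n\cap X)\big)_n$.
For any compacta $C_j\subset M_j$, the sets $K\cup\bigcup_{j\ge n}C_j$ are compact.
Hence $\prod_nH_q(X_n,X)$ is the direct limit of the groups $\prod_nH_q(C_n,\,C_n\cap X)$ over all decreasing
sequences of compacta $K\subset C_n\subset M_n$.
Each such sequence of pairs has intersection $(K,K)$, so by Milnor's exact sequence the map $1-\text{shift}$
is bijective on each of these products.
It is therefore bijective on their direct limit, that is, $\lim E_q=\derlim E_q=0$.

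Split the long exact sequences of the pairs $(X_n,X)$ into exact sequences of towers
\begin{gather*}
0\to L_{q+1}\to E_{q+1}\to I_q\to0,\qquad 0\to I_q\to H_q(X)\to J_q\to0,\\
0\to J_q\to\big(H_q(X_n)\big)_n\to L_q\to0.
\end{gather*}
The first gives $\lim L_{q+1}=\derlim I_q=0$ and $\lim I_q\simeq\derlim L_{q+1}$.
The second then gives $\derlim J_q=0$ and an exact sequence $0\to\lim I_q\to H_q(X)\to\lim J_q\to0$.
The third gives $\lim J_q\simeq\lim H_q(X_n)$ and $\derlim H_q(X_n)\simeq\derlim L_q$.
Together these yield the required sequence, with $X_n$ in place of $P_n$.

\smallskip\noindent{\it Comparison with $P_i$.}
Every open neighborhood $U$ of $X$ in $M$ contains some $X_n$.
Conversely, given $n$, let $r\colon O\to X\but K$ be a retraction of an open neighborhood in $M\but K$,
with $\|r(z)-z\|<1/(2n)$.
Let $\mu\colon M\to[0,1]$ be continuous, equal to $0$ on $M_{4n}$ and to $1$ outside $M_{2n}$.
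Then $z\mapsto z+\mu(z)\big(r(z)-z\big)$ defines a map $O\cup\Int M_{4n}\to X_n$ that fixes $X_{5n}$ pointwise.
For any open $U\supset X_n$, its restriction to a small enough neighborhood of $X$ is linearly homotopic in $U$
to the inclusion, keeping $X$ fixed.
Thus the inclusions give an isomorphism in pro-homotopy from the sequence $(X_n,X)$ to the system of all pairs $(U,X)$.

The neighborhoods $U$ and the resolution $(P_i)$ are both ANR expansions of $X$, so they are canonically isomorphic
in pro-homotopy \cite[Chapter I]{MS}.
This gives the sequence for $(P_i)$.
Finally, a map $X\to X'$ extends to $M\to M'$ by Dugundji's theorem, and so induces a morphism of the systems of
pairs $(U,X)$.
The algebra above is functorial in the pro-category, so the sequence is natural.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DP} E. K. van Douwen and W. F. Pfeffer, {\it Some properties of the Sorgenfrey line and related spaces},
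Pacific J. Math. {\bf 81} (1979), 371--377.

\bibitem{Hu} S.-T. Hu, {\it Theory of Retracts}, Wayne State Univ. Press, 1965.

\bibitem{LP} N. Lebedeva and A. Petrunin, {\it Local characterization of polyhedral spaces}, arXiv:1402.6670.

\bibitem{MS} S. Marde\v si\'c and J. Segal, {\it Shape Theory}, North-Holland, 1982.

\bibitem{M} S. A. Melikhov, {\it Coronated polyhedra and coronated ANRs}, arXiv:2211.09951.

\bibitem{M00} S. A. Melikhov, {\it Topology of Metric Spaces}, book manuscript.

\bibitem{Mi} J. Milnor, {\it On the Steenrod homology theory} (1961), in: Novikov Conjectures, Index Theorems and
Rigidity, vol.~1, London Math. Soc. Lecture Note Ser. {\bf 226}, 1995, 79--96.

\bibitem{MiS} K. Mine and K. Sakai, {\it Subdivisions of simplicial complexes preserving the metric topology},
Canad. Math. Bull. {\bf 55} (2012), 157--163.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, {\it Introduction to Piecewise-Linear Topology}, Springer, 1972.

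\bibitem{Sa} K. Sakai, {\it Small subdivisions of simplicial complexes with the metric topology},
J. Math. Soc. Japan {\bf 63} (2011), 789--800.

\end{thebibliography}

\end{document}
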